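# Classification of the solutions of the Baird–Danielo system for three-dimensional Ricci solitons

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A Ricci soliton is a metric $g$, a vector field $E$ and a constant $A$ with
$$\operatorname{Ric}+\tfrac12\mathcal L_Eg+Ag=0 .$$
It is expanding, steady or shrinking according as $A>0$, $A=0$ or $A<0$.

The main theorem of Baird and Danielo [BD, Theorem 1.1] produces a three-dimensional soliton from any solution of a certain system on a surface. In their notation put $k=h/\bar\lambda^2$, $u=-\ln\bar\rho$, $v=\ln\bar\nu$, $w^2=2\bar\psi$, and let $b$ be the constant in their equation (ii)(b). Let $K$ be the Gauss curvature of $k$, and set
$$s=v-u,\qquad \psi=\tfrac12w^2,\qquad L=\Delta-\langle\nabla v,\nabla\,\cdot\,\rangle,\qquad \mu=4A-2b .$$
On a connected oriented surface $(N,k)$, their system (S) becomes
$$\nabla^2v-du^2+(K+A-\psi)k=0,\tag{S1}$$
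$$Lu=\psi+A-b,\tag{S2}$$
$$\operatorname{div}\big(e^{-u}(\nabla w-w\nabla s)\big)=be^{-u}w .\tag{S3}$$
In this form $w$ may vanish or change sign. The soliton metric is
$$g=k+e^{2u}(dt+a)^2,\qquad da=e^{-u}w\,\mathrm{vol}_k .\tag{1}$$
It has the Killing field $T=\partial_t$, and $[E,T]=bT$. We call a solution *twisted* if $w\not\equiv0$, that is, if $T^\perp$ is not integrable. We call it *complete* if $k$ is complete.

### Previous results

The system is overdetermined: it has five equations for four functions, after fixing isothermal coordinates. The theorem of [BD] does not say what its solutions are. Baird and Danielo classified those with $u$ constant, obtaining products, space forms and Nil, and exhibited further solutions, including Sol. Baird [B] later constructed solitons, in general non-gradient, from the orbits of a three-dimensional dynamical system.

Three-dimensional *gradient* solitons with symmetry are studied in [CH, R, T, La]. Inhomogeneous non-gradient expanders are known near Euclidean space [KL] and on surfaces, where Peachey and Topping [PT] classified them following work of Topping and Yin. Lott [Lo] and Lafuente and Thompson [LT] treat expanders with nilpotent symmetry over a closed base; the inhomogeneous examples of [LT] have dimension at least four. I know of no classification of the solutions of (S) beyond the case of constant $u$.

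### Results

**Theorem 1 (classification).** Every solution of (S) is of at least one of five types. In the first three, the stated identities hold on all of $N$, with constants $\alpha,\beta$.

* **(I)** $w=0$.
* **(II)** $b=0$ and $w=\alpha e^s$, with $\alpha\neq0$. These are the twisted solutions for which $E$ can be chosen to be a gradient.
* **(III)** $b=2A$ and $w=\alpha e^s+\beta e^{-s}$, with $\beta\ne0$ and $\alpha\beta=A$.

In the other two, each point of a dense open set has local coordinates in which
$$k=dr^2+\varphi(r)^2d\theta^2,\quad u=u_0(r)+\chi(\theta),\quad v=v_0(r)+\chi(\theta),\quad w=w(r).\tag{2}$$

* **(IV)** $\chi=0$. Here we set $\kappa=0$.
* **(V)** $b=2A$, $u_0=-\log\varphi$, $\chi'\neq0$, and $(e^{-\chi})''=\kappa e^{-\chi}$ for a constant $\kappa$.

For types IV and V put $H=\varphi'/\varphi$, $U=u_0'$, $\ell=H-v_0'$, $q=\kappa/\varphi^2$ and $j=w'-ws'$. Then (S) is equivalent to
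$$\begin{aligned}
\ell'&=A-\psi-H^2-U^2,& H'&=A-\psi-q-\ell H,& U'&=A-b+\psi+q-\ell U,\\
q'&=-2Hq,& w'&=j-(\ell-H+U)w,& j'&=bw-(H-U)j .
\end{aligned}\tag{3}$$
In type V, $U=-H$ and the equation for $U'$ is redundant.

The proof shows that every solution with $du\wedge dv\equiv0$ has type IV. The remaining solutions of types I–III come from a single scalar equation, with no integrability conditions.

**Theorem 2 (parametrisation).** Fix one of the types I–III. With $C$ an arbitrary constant, put
$$V(s,v)=\begin{cases}\mu v-2(A-b)s+C&\text{(I)},\\ 4Av-2As-\frac12\alpha^2e^{2s}+C&\text{(II)},\\ \frac12(\beta^2e^{-2s}-\alpha^2e^{2s})-A&\text{(III)}.\end{cases}$$
For a function $Z(s,v)$ define
$$X=2Z+V-Z_v,\qquad Y=Z+\tfrac12Z_s,\qquad M=V+\tfrac12V_s.\tag{4}$$
Where $du\wedge dv\ne0$, the solutions of that type are locally exactly those with $u=v-s$ and
$$k^{-1}=X\partial_s^2+2Y\partial_s\partial_v+Z\partial_v^2>0,$$
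where $Z$ solves the quasilinear elliptic equation
$$XY_s+Y^2+(M-X_s)Y-\tfrac12X_vZ-\tfrac12X(X+V)=0 .\tag{5}$$
Each of the three types therefore depends locally on two free analytic functions of one variable.

For generic data of type III, the metric $g$ admits no gradient soliton structure. Thus there are infinite-dimensional families of twisted non-gradient local solitons for every $A\in\mathbb R$.

**Theorem 3 (rigidity).** Consider a twisted solution that is not of type II.

1. If $b\neq2A$, then near each point of a dense open set $g$ has a second Killing field, commuting with $T$.
2. If the solution is complete, it is not of type III. Hence it is given by the ordinary differential equations (3).

The hypothesis $b\ne2A$ cannot be dropped, even for complete solutions.

**Theorem 4 (complete examples).** There is a four-parameter family of twisted solutions of type V, with $A=1$ and $q>0$, for which
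$$g=dr^2+\frac{d\theta^2}{q}+q\Big(\frac{dt}{\cosh\theta}+\frac{j}{2q}\,d\theta\Big)^2,\qquad
E=-\ell\,\partial_r-2q\tanh\theta\,\partial_\theta+(j\sinh\theta-2t)\,\partial_t$$
is an expanding soliton on $\mathbb R^3$ with the following properties.

* Both $g$ and $E$ are complete, and $g$ has bounded curvature.
* The only Killing fields of $g$ are the multiples of $\partial_t$.
* The metric $g$ admits no gradient soliton structure.
* Each member is isometric to only finitely many others.

To my knowledge the classification, the family III and Theorems 2–4 are new. I claim no novelty for individual solutions of (3), some of which appear in [BD] or may coincide with examples in [B].

## 2. The reduction and a first integral

We first rederive (S), together with its converse. Near a point where a Killing field $T$ is nonzero, any three-dimensional metric has the form (1). Put $e_3=e^{-u}T$. The standard submersion formulas (compare [BD, §2]) are
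$$\begin{gathered}
\operatorname{Ric}|_{T^\perp}=(K-\psi)k-\nabla^2u-du^2,\qquad \operatorname{Ric}(e_3,e_3)=\psi-\Delta u-|du|^2,\\
\operatorname{Ric}(e_3,\cdot)|_{T^\perp}=-\tfrac12*(dw+2w\,du).
\end{gathered}\tag{6}$$

Suppose the horizontal part of $E$ is the gradient of a $T$-invariant function, and write $E=\nabla(u+v)+fT$. The horizontal part of the soliton equation is (S1). Define a function $b$ on $N$ by (S2). The vertical and mixed parts then say
$$df=-b(dt+a)+e^{-u}*(dw-w\,ds).\tag{7}$$
The right side is closed exactly when $b$ is constant and (S3) holds. So (S) is locally necessary and sufficient for a soliton of this form, and $f$ is determined up to a constant.

The horizontal part of $dE^\flat$ is $e^ufw\,\mathrm{vol}_k$. By Lemma 6 below, $w\neq0$ on a dense set in a twisted solution. Hence in that case $E$ is a gradient exactly when $f=0$. By (7) this choice is possible exactly in type II.

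The next identity is an analogue of Hamilton's identity for gradient solitons.

**Lemma 5.** If $\nabla^2v-du^2+Pk=0$ for some function $P$, then
$$\tfrac12d(Lv)=(P-K)\,dv+(Lu)\,du .$$

*Proof.* The trace gives $2P=|du|^2-\Delta v$. The divergence gives
$$d\Delta v+K\,dv-\Delta u\,du-\tfrac12d|du|^2+dP=0.$$
Hence $\frac12d\Delta v=\Delta u\,du-K\,dv$. Contraction with $\nabla v$ gives
$$\tfrac12d|dv|^2=\langle du,dv\rangle\,du-P\,dv.\tag{8}$$
Subtract the last two equations. ∎

For a solution of (S), the function $V=Lv$ therefore satisfies
$$dV=2(A-\psi)\,dv+2(\psi+A-b)\,du=\mu\,dv-2(\psi+A-b)\,ds.\tag{9}$$
Applying $d$ gives
$$d\psi\wedge ds=0.\tag{10}$$

**Lemma 6.** Smooth solutions of (S) are real analytic in isothermal coordinates.

*Proof.* Take as unknowns the logarithm of the conformal factor and $u,v,w,V$. Use the trace of (S1), the equations (S2), $Lv=V$ and (S3), and the divergence of (9). They express the flat Laplacians of the five unknowns as analytic functions of the unknowns and their first derivatives. Smooth solutions of such a system are analytic [M]. ∎

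## 3. Proof of Theorem 2

We use a hodograph transformation. Take any solution of (S) on a region where $(s,v)$ are coordinates and $w=W(s)$. Put
$$X=|ds|^2,\quad Y=\langle ds,dv\rangle,\quad Z=|dv|^2,\quad V=Lv,\quad M=Ls.$$
By (9) and (S2), $M=V+\frac12V_s$. By the trace of (S1), $K+A-\psi$ equals $P:=\frac12(X-2Y-V)$.

Set $\Theta=\nabla^2v-du^2+Pk$. For any metric and any function $V$, direct calculation gives
$$\Theta(\nabla v,\cdot)=(\tfrac12Z_s+Z-Y)\,ds+\tfrac12(Z_v-2Z+X-V)\,dv,$$
$$\Theta(\nabla s,\nabla s)=XY_s+YY_v-\tfrac12(YX_s+ZX_v)-(Y-X)^2+PX .$$
The first expression vanishes exactly when the first two equations of (4) hold. The equations (4) imply
$$Y_v=2Y+M-X-\tfrac12X_s,\tag{11}$$
and the second expression is then the left side of (5). So $\Theta=0$ is equivalent to (4) and (5).

Since $\Delta s-\langle du,ds\rangle=M+X$, equation (S3) becomes
$$(W''-W)X+(W'-W)M=bW.\tag{12}$$

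In types I and II, (9) gives the stated $V$, and (12) holds identically. In type III, (12) says $M=-A-\alpha^2e^{2s}$, which gives the stated $V=M+\psi-A$. This proves necessity.

Conversely, let $Z$ solve (5) with $k^{-1}>0$. Then $\Theta=0$, and its trace gives $Lv=V$. The prescribed $V$ satisfies (9). Compare (9) with Lemma 5, using the independence of $du$ and $dv$. We obtain $P-K=A-\psi$ and $Lu=\psi+A-b$, which are (S1) and (S2). Then $Ls=M$, and (12) gives (S3).

The second-order part of (5) is $\frac12(XZ_{ss}+2YZ_{sv}+ZZ_{vv})$, so (5) is elliptic. By the Cauchy–Kovalevskaya theorem, $Z$ and $Z_v$ can be prescribed analytically on a line $v=\text{const}$. The only restriction is the nonempty open condition $k^{-1}>0$.

**Generic solutions of type III are not gradient.** The scalar curvature of $g$ is
$$R=-3A-\operatorname{div}_gE=-3A+b-L(u+v)-|d(u+v)|^2.$$
In type III, (S3) reads $Ls=-A-\alpha^2e^{2s}$ on all of $N$. Together with (S2) this gives $L(u+v)=\beta^2e^{-2s}-A$. Therefore
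$$Ls=-A-\alpha^2e^{2s},\qquad R=-\beta^2e^{-2s}-|d(u+v)|^2<0 .\tag{13}$$

Work near a point with $WW'\ne0$, and consider
$$I_1=\frac{|dw|^2}{w^4}=\frac{W'^2}{W^4}X,\qquad I_2=\frac{|du|^2}{w^2}=\frac{X-2Y+Z}{W^2}.$$
These depend only on $(g,T)$ and are unchanged by constant rescalings of $g$ and $T$.

Fix the 1-jet of $Z$. The second derivatives allowed by (5) form an affine plane. The Jacobian of $(I_1,I_2)$ is a polynomial on this plane, whose quadratic part is a nonzero multiple of $Z_{ss}Z_{vv}-Z_{sv}^2$. By ellipticity this quadratic form is definite on the direction of the plane. Hence $dI_1\wedge dI_2\neq0$ for an open dense set of admissible 2-jets. This is the meaning of "generic".

For such a solution we have the following fact:

(∗) *A homothetic vector field $Q$ with $[Q,T]\in\mathbb RT$ lies in $\mathbb RT$.*

Indeed, $Q$ annihilates $I_1$ and $I_2$, so $Q=f_1T$ for a function $f_1$. The horizontal part of $\mathcal L_Qg$ then vanishes, so $Q$ is Killing. This forces $df_1=0$.

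Suppose now that $\operatorname{Ric}+\nabla^2\Phi+A'g=0$. Then $Q=[T,\nabla\Phi]=\nabla(T\Phi)$ is parallel. Since $g$ is not flat, the parallel fields form a space of dimension at most one. The field $[T,Q]$ is parallel and orthogonal to $Q$, so it vanishes. By (∗), $Q\in\mathbb RT$. As $w\neq0$, the field $T$ is not parallel, so $Q=0$.

Now (∗) applies to $E-\nabla\Phi$. Thus $E$ is a gradient after adding a multiple of $T$, and the solution has type II. This contradicts $\beta\ne0$ and $ds\neq0$. ∎

## 4. Proof of Theorem 1

We use an elementary fact. Suppose $dF\neq0$, and $|dF|$ and $\Delta F$ are functions of $F$. Then locally $k=dr^2+\varphi(r)^2d\theta^2$ and $F=F(r)$. To see this, reparametrise $F$ to a function $r$ with $|dr|=1$, and use that $\Delta r$ depends only on $r$.

**The separated equations.** For data of the form (2), the off-diagonal part of (S1) is $(H+U)\chi'=0$. With $P=K+A-\psi$ and $K=-H'-H^2$, the diagonal parts are
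$$v_0''=U^2-P,\qquad \chi'^2-\chi''=\varphi^2(P+Hv_0').$$
So $\chi'^2-\chi''=e^\chi(e^{-\chi})''$ is a constant $\kappa$. Equations (S2) and (S3) become
$$U'+\ell U-q=\psi+A-b,\qquad j'+(H-U)j=bw.$$
These equations, with the definitions of $q$ and $j$, rearrange to (3).

**The case $du\wedge dv\equiv0$.** If $v$ is constant, (S1) forces $du=0$. Then $w$ and $K$ are constant, and we have type IV.

Otherwise $dv\ne0$ on a dense open set, where locally $u=u(v)$. By (8), $|dv|$ and $P$ are functions of $v$, and hence so is $\Delta v=|du|^2-2P$. The elementary fact and (S2) give type IV.

**The case $du\wedge dv\not\equiv0$.** We may assume $w\not\equiv0$. By analyticity, every nonempty open set contains a coordinate rectangle in $(s,v)$ on which $w\neq0$. There $w=W(s)$ by (10), so (4), (5), (11) and (12) hold. By (9), $V$ and $M$ are affine in $v$ with slope $\mu$, and
$$M_s=-2(\psi+A-b)-\psi'.\tag{14}$$

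First suppose $W''\equiv W$, so that $W=\alpha e^s+\beta e^{-s}$. If $\beta=0$, then (12) gives $b=0$, which is type II. If $\beta\ne0$, then (12) gives
$$M=-\frac b{2\beta}(\alpha e^{2s}+\beta).$$
This is independent of $v$, so $\mu=0$, that is, $b=2A$. Now (14) reads
$$-\frac{b\alpha}{\beta}e^{2s}=2A-2\alpha\beta-2\alpha^2e^{2s},$$
so $\alpha\beta=A$. This is type III. In both cases the formula for $w$ extends to $N$ by analyticity.

Otherwise, shrink the rectangle so that $W''-W$ has no zeros. By (12), $X$ is affine in $v$. Solving (4) gives
$$Z=c(s)e^{2v}+(\text{affine in }v),\qquad Y=(c+\tfrac12c')e^{2v}+(\text{affine in }v).$$
The coefficient of $e^{4v}$ in (5) gives $c+\frac12c'=0$. The coefficient of $e^{2v}$ then gives $cX_v=0$.

*If $\mu=0$*, then $M$ and $X$ depend only on $s$. By (11), so does the affine function $Y$, and hence so does $\Delta s=M+Y$. The elementary fact gives $k=dr^2+\varphi(r)^2d\theta^2$ with $s=s(r)$. Moreover $v_r=Y/s'$ depends only on $r$. So (2) holds, with $\chi'\ne0$ because $ds\wedge dv\neq0$. The separated equations give $U=-H$. After absorbing a constant in $\chi$, this is type V.

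*If $\mu\ne0$*, note that $W'-W\not\equiv0$, and shrink so that it has no zeros. By (12), $X_v\ne0$, so $c=0$. Thus $X,Y,Z$ are all affine in $v$. The next proposition excludes this and completes the proof. ∎

## 5. There are no affine solutions

**Proposition 7.** Suppose $\mu\ne0$, and that $W$, $W'-W$ and $X_v$ are nowhere zero. Then $X,Y,Z$ cannot all be affine in $v$.

Suppose they are. We derive an overdetermined system of algebraic differential equations and show, using valuations, that it has no Riemannian solution.

### The equations

Write
$$X=\xi\omega,\quad Y=\eta\omega+y,\quad Z=z\omega+\zeta,\quad M=\mu\omega+m,\qquad \omega=v-v_*(s).$$
All coefficients are analytic functions of $s$, and $\xi\neq0$. Put
$$p=W'-W,\quad \tau=W/p,\quad n=\eta-m-3y,\quad \delta=\xi z-\eta^2,\quad \lambda=3\eta-\xi-2z .$$

We compare coefficients of powers of $\omega$, using $\omega_s=-v_*'$ and $V=M+\psi+A-b$. Equation (12) gives
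$$p'=-(1+\mu/\xi)p,\qquad m=b\tau,\qquad\text{and hence}\quad m'=b+(2+\mu/\xi)m.\tag{15}$$
Equations (4) and (11) give
$$\begin{gathered}\xi=2z+\mu,\qquad \xi'=4(\eta-z),\qquad \xi v_*'=2(n+y),\\ \zeta'=zv_*'+2(y-\zeta),\qquad \psi=z-2\zeta-m-A+b.\end{gathered}\tag{16}$$
The coefficients of $\omega^2$, $\omega^0$ and $\omega^1$ in (5), in that order, give
$$\xi\eta'=\lambda\eta+\xi(\xi-z),\qquad \xi\zeta=2y(\eta+n),\qquad \xi y'=\lambda y+\delta+n(\eta-2y).\tag{17}$$
The third equation first appears as $\xi y'=y(2\eta-\xi-2z)-m\eta+\xi(z-\zeta)$, and has been simplified using the second. Positivity of $k$ now reads
$$0<XZ-Y^2=\delta\omega^2+2yn\omega-y^2.\tag{18}$$

Differentiate $\delta$, $yn=\frac12\xi\zeta-\eta y$ and $\xi^3p^2$ using (15)–(17):
$$\xi\delta'=2\lambda\delta,\qquad \xi(yn)'=2\lambda yn+\delta(n+2y-\eta),\qquad \xi(\xi^3p^2)'=4\lambda\,\xi^3p^2.\tag{19}$$
The middle equation and (17) give
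$$y(\xi n'-\lambda n)+(\delta+n^2)(\eta-2y)=0.$$
Substitute $n'=\eta'-m'-3y'$, noting that $\xi m'-\lambda m=b\xi+m(4\xi-3\eta)$. This gives a first algebraic relation,
$$y\big[\xi(\xi-z-b)-m(4\xi-3\eta)-3\delta\big]+(\delta+n^2-3ny)(\eta-2y)=0.\tag{R1}$$
Eliminating $\zeta$ from (16) and (17) gives a second,
$$\tfrac12\tau^2p^2=\psi=z-m-A+b-4y(2\eta-m-3y)/\xi.\tag{R2}$$
Finally, $\psi'+2\psi=\tau(1+2\tau)p^2$ and $M_s=m'-\mu v_*'$. So (14) gives a third,
$$\tau(1+2\tau)p^2=2\mu(\eta-2y-m)/\xi-(2+\mu/\xi)m+b-2A.\tag{R3}$$

We work in the field of complex-valued meromorphic functions on the $s$-interval, so "$\neq0$" now means "not identically zero". A *degree* on a subfield is the negative of a real valuation that is trivial on $\mathbb C$. We use three standard facts:

* A degree extends to any larger field.
* A vanishing sum cannot have a unique term of largest degree.
* The elements of degree at most $0$ map homomorphically onto a residue field.

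### Step 1: $\xi$ and $\eta$ are algebraically dependent over $\mathbb C$

Suppose not. Then $\delta\neq0$, and (19) gives $p^2=c\delta^2/\xi^3$ for a constant $c\ne0$. Extend the total degree on $\mathbb C(\xi,\eta)$ to a field containing all our functions. Then $\deg p^2=1$.

Suppose $D=\deg\tau>0$. Since $\mu\neq0$, (R3) forces $\deg y=2D+2$. Then $12y^2/\xi$ is the unique term of largest degree in (R2), which is impossible.

So $\deg\tau\le0$ and $\deg m\le0$. Now (R2) gives $\deg y\le1$, and (R3) gives $\deg\big(\tau(1+2\tau)\big)<0$. Thus the residue $\bar\tau$ is $0$ or $-\frac12$.

Let $\bar\eta$ and $\bar y$ be the residues of $\eta/\xi$ and $y/\xi$. The element $\bar\eta$ is transcendental over $\mathbb C$. Divide (R2) by $\xi$ and (R1) by $\xi^3$, and take residues:
$$\tfrac12c\bar\tau^2(\tfrac12-\bar\eta^2)^2=\tfrac12-8\bar\eta\bar y+12\bar y^2,$$
$$72\bar y^3-72\bar\eta\bar y^2+(12\bar\eta^2+4)\bar y-\bar\eta=0 .$$
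By the first equation, $[\mathbb C(\bar\eta,\bar y):\mathbb C(\bar\eta)]\le2$.

The second polynomial is irreducible as a polynomial in two variables. Indeed, as a quadratic in $\bar\eta$ it has coprime coefficients, and its discriminant $1728\bar y^4-48\bar y^2+1$ is not a square. By Gauss's lemma, $[\mathbb C(\bar\eta,\bar y):\mathbb C(\bar\eta)]=3$. This is a contradiction.

### Step 2: if $\xi$ is nonconstant, then $p$ is transcendental over $\mathbb C(\xi,\eta)$

Suppose not. By Step 1, $\mathbb C(\xi,\eta,p)$ is the function field of a compact Riemann surface. Let $o$ be a pole of $\xi$. Put $x=\eta/\xi$, $\varepsilon=\mu/\xi$ and $\Lambda=\xi'/\xi$. Then $\varepsilon(o)=0$, and (15)–(17) give
$$\Lambda=4x-2+2\varepsilon,\qquad x'=\tfrac12-x^2+\varepsilon(\tfrac12-x),\qquad p'/p=-1-\varepsilon .$$
For each nonzero $F$ in this field, the function
$$\frac{F'}{\Lambda F}=\frac{dF/F}{d\xi/\xi}$$
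is regular at $o$, with the rational value $\operatorname{ord}_oF/\operatorname{ord}_o\xi$.

If $x$ had a pole at $o$, this value would be positive for $F=x$. The equations above give $-\frac14$ instead. So $x$ and $\Lambda$ are regular at $o$.

It follows that $x'=\Lambda\,dx/(d\xi/\xi)$ vanishes at $o$. Hence $x(o)^2=\frac12$ and $\Lambda(o)=-2\pm2\sqrt2$. For $F=p$ the value is therefore $-1/\Lambda(o)$, which is irrational. This is a contradiction.

### Step 3: $\delta=0$

If $\xi$ is constant, then $\eta=z$ by (16), and $(\xi-z)^2=0$ by (17). So in that case
$$\xi=\eta=z=-\mu,\qquad\delta=\lambda=0.\tag{20}$$
If $\xi$ is nonconstant and $\delta\ne0$, then $p^2=c\delta^2/\xi^3$ by (19), contradicting Step 2.

So $\delta=0$ in all cases. By (18), $yn\ne0$, and (19) gives
$$(yn)^2=c\,\xi^3p^2\quad\text{for a constant }c\ne0.\tag{21}$$
Both $\eta$ and $\sigma:=4\xi-3\eta$ are nonzero. This follows from (20) if $\xi$ is constant, and otherwise from $\eta^2=\frac12\xi(\xi-\mu)$ with $\mu\neq0$.

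### Step 4: $y$ and $n$ are algebraic over $\mathbb C(\xi,\eta)$

If $b=0$, then $m=0$ and $n=\eta-3y$. Relation (R1) is then a cubic in $y$ with leading coefficient $-36$, and the claim follows.

Let $b\ne0$ and suppose the claim fails. Then there is a degree, trivial on $\mathbb C(\xi,\eta)$, with $D=\max(\deg y,\deg n)>0$. Using $m=\eta-n-3y$, write (R1) as
$$\eta n^2+3\sigma y^2+(\sigma-3\eta)ny+c_0y-2yn(n-3y)=0,\qquad c_0\in\mathbb C(\xi,\eta).$$
Each of the following cases is impossible.

* If $\deg y<0$, then $\eta n^2$ is the unique term of largest degree.
* If $\deg n<0$, then $3\sigma y^2$ is the unique term of largest degree.
* If $\deg m<D$, then $y$, $n$ and $n-3y$ all have degree $D$, and the last term is the unique one of largest degree.

Therefore $\deg(ynm)\ge2D$. On the other hand, (21) and $mp=bW$ give $(ynm)^2=2cb^2\xi^3\psi$. The right side has degree at most $2D$ by (R2), while the left side has degree at least $4D$. This is a contradiction.

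### Step 5: conclusion

By Step 4 and (21), $p$ is algebraic over $\mathbb C(\xi,\eta)$. By Step 2, $\xi$ is constant, so (20) holds. By Step 4, $y$, $n$ and $m$ are constant, and by (R2) so is $W$. Hence $\tau=-1$ and $m=-b$.

The last equation of (17) gives $y=\xi/2$, so $n=b+\mu/2=2A$. Then (R2) gives $\psi=-A$, so $A<0$. But (18) now reads $0<2AX-y^2$, which is impossible because $X>0$. ∎

## 6. Proof of Theorem 3

If $b\ne2A$, Theorem 1 leaves only type IV. In (1) we can then take $a=B(r)\,d\theta$, so $\partial_\theta$ is a Killing field commuting with $T$. This proves part 1.

For part 2, suppose a solution of type III is complete. By (S1),
$$Kk+\nabla^2v=du^2+\tfrac12(\alpha^2e^{2s}+\beta^2e^{-2s})k\ge0 .$$
Under this condition, the weighted Laplacian $L$ of the distance from a point is nonincreasing along minimising geodesics [WW]. Smooth the distance near that point. We obtain a proper function $\rho\ge0$ with $|d\rho|\le C$ and $L\rho\le C$ in the barrier sense.

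Every Ricci soliton satisfies $\Delta_gR-E(R)=-2AR-2|\operatorname{Ric}|^2$. On $T$-invariant functions, $\Delta_g-E=L$. So $G=-R$, which is positive by (13), satisfies
$$LG\ge\tfrac23G^2-2AG\quad\text{on }N.$$

We apply the usual cutoff argument, as in [Z]. Let $\vartheta\geq0$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. At a maximum of $\vartheta(\epsilon\rho)^2G$, with $0<\epsilon\le1$, the inequality gives
$$\vartheta(\epsilon\rho)^2G\le3\max(A,0)+C'\epsilon.$$
Letting $\epsilon\to0$ gives $0<G\le3\max(A,0)$. Hence $A>0$, and by (13) the function $s$ is bounded below.

For each $\epsilon>0$, the function $s+\epsilon\rho$ therefore attains a minimum. There, by (13),
$$0\le Ls+\epsilon C\le-A+\epsilon C.$$
This is false for small $\epsilon$. ∎

## 7. Proof of Theorem 4

Take type V with $A=\kappa=1$, $b=2$ and $e^{-\chi}=\cosh\theta$. System (3) becomes
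$$\begin{gathered}\ell'=1-\psi-2H^2,\qquad H'=1-\psi-q-\ell H,\qquad q'=-2Hq,\\ w'=j-(\ell-2H)w,\qquad j'=2w-2Hj.\end{gathered}\tag{22}$$
For a solution with $q>0$, the form $a=(j/2q)\cosh\theta\,d\theta$ satisfies (1), and $f=-2t$ satisfies (7). This gives the stated $g$ and $E$. The system is invariant under the reflection $(r,\ell,H,j)\mapsto(-r,-\ell,-H,-j)$.

**A trapping region.** Put $h=\ell H$ and $J=j/\ell$. Let $\mathcal B$ be the open set
$$\ell>10,\quad 0.9<h<1.1,\quad 0<q<0.05,\quad |J|<0.05,\quad |w|<0.055 .$$
On its closure, $\psi<0.002$ and $0.97\le\ell'\le1$. Moreover
$$h'=\ell(1-\psi-q-h)+\frac{h\ell'}\ell,\qquad w'=\ell\Big(J-\big(1-\tfrac{2h}{\ell^2}\big)w\Big),\qquad \ell J'=2w-(2h+\ell')J .$$
The vector field points strictly inward on each face defined by $h$, $w$ or $J$:

* $h'>0$ at $h=0.9$, and $h'\le-1+0.11$ at $h=1.1$.
* $ww'<0$ at $|w|=0.055$, because $0.978\cdot0.055>0.05$.
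* $JJ'<0$ at $|J|=0.05$, because $2.77\cdot0.05>0.11$.

Also $\ell$ increases, and $q$ decreases while staying positive. So an orbit that enters $\mathcal B$ stays there and exists for all larger $r$. Along it $q\to0$, since $q'/q=-2h/\ell$ and $\ell'\le1$.

**An orbit trapped in both directions.** Start at $(\ell,H,q,w,j)=(0,0,q_0,0,0)$, so that $w=j=0$ throughout. For $q_0=1$ the solution is $(r,0,1,0,0)$. This is the product of a line with the two-dimensional expander $d\theta^2+dt^2/\cosh^2\theta$.

Fix $q_0\in(\frac34,1)$ so close to $1$ that the solution exists on $[0,11]$, with $|H|<0.1$ there and $\ell(11)>10$. We have $H>0$ for $r>0$, because $H'(0)>0$ and at a first positive zero we would have $H'=1-q>0$. For $r\geq11$ the conditions $\ell>10$ and $H<0.1$ persist, because $\ell'\ge0.98$ while they hold and $H'<0$ at $H=0.1$.

So the solution exists for all $r\geq0$, the function $\ell$ grows linearly, and $q$ decreases to a limit $q_\infty<1$. The equation
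$$h'=\ell\,(1-q-h+H\ell'/\ell)$$
gives $h\to1-q_\infty>0$. Hence $\int^\infty H\,dr=\infty$, so $q_\infty=0$ and $h\to1$. The orbit therefore enters $\mathcal B$. By symmetry it enters the reflection of $\mathcal B$ for negative $r$.

By continuous dependence, the same holds for all initial data with $\ell(0)=0$ and $(H,q,w,j)(0)$ near $(0,q_0,0,0)$. Shrinking this neighbourhood, we may also assume
$$\ell'>0\ \text{ and }\ h>-\tfrac14\ \text{ on }\mathbb R,\qquad R_0(0)>\tfrac32,\quad\text{where }R_0=2q-2H^2-\psi.$$
Our family consists of these data with $w(0)\ne0$. They form an open subset of $\mathbb R^4$.

**Completeness.** Along a curve of finite length, first $r$, then $\theta$, then $t$ is bounded. So $g$ is complete. The field $E$ is complete because $\ell$ grows linearly, $q$ is bounded, and the flow equation for $t$ is linear.

**Curvature.** Let $e_1,e_2$ be the horizontal lifts of $\partial_r$ and $\sqrt q\,\partial_\theta$. On $T^\perp$ we have $\operatorname{Ric}=-k-\nabla^2(u+v)$, and $d(u+v)=-\ell\,dr-2\tanh\theta\,d\theta$. Also $R=-3-\operatorname{div}_gE$. Hence
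$$\operatorname{Ric}_{11}=-2H^2-\psi,\qquad \operatorname{Ric}_{12}=-2H\sqrt q\tanh\theta,$$
$$\operatorname{Ric}_{22}=h-1+\frac{2q}{\cosh^2\theta},\qquad R=R_0(r)-4q\tanh^2\theta .$$
All four are bounded, and therefore so is $\operatorname{Ric}_{33}$. By (6), it remains to bound $w'-2Hw=j-\ell w$. In $\mathcal B$,
$$(j-\ell w)'=-\ell\,(j-\ell w)+(2w-2hJ-\ell'w-2hw).$$
The last bracket is bounded and $\ell>10$, so $j-\ell w$ is bounded. The other end is symmetric. Thus the Ricci tensor is bounded, and in dimension three this bounds the full curvature.

**Killing fields.** The analytic function $R_0$ satisfies $R_0(0)>\frac32$ and $R_0\le2q$, and $q\to0$ at both ends. So $R$ attains a positive maximum, exactly on finitely many lines $\{r=r_i,\ \theta=0\}$. On these lines $q>\frac34$, and hence
$$\operatorname{Ric}_{22}>0\ge\operatorname{Ric}_{11}.$$

The flow of a Killing field preserves each such line and acts on it by translations. After subtracting a multiple of $T$, the field vanishes on one of the lines. Its derivative there is an infinitesimal rotation of $\operatorname{span}(e_1,e_2)$ preserving $\operatorname{Ric}$. By the displayed inequality this derivative is zero, so the field vanishes identically.

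**No gradient structure.** Let $E'$ be any soliton field for $g$, with any soliton constant. Then $\mathcal L_{E-E'}g=cg$ for a constant $c$, so $(E-E')R=-cR$. At the positive maximum of $R$ this gives $c=0$. Thus $E'\in E+\mathbb RT$. The solution is twisted and $b\neq0$, so by §2 no such field is a gradient.

**The four parameters are essential.** An isometry between two members preserves $\mathbb RT$ and $E+\mathbb RT$. It therefore induces an isometry of the base surfaces preserving $du$, $dv$ and $w^2$. In particular it preserves $ds=(2H-\ell)\,dr\not\equiv0$, so it acts by $r\mapsto\pm r+r_1$.

The function $\ell=-\partial_r(u+v)$ has its only zero at $r=0$, so $r_1=0$. Finally,
$$H=-\partial_ru,\qquad q=\sup_\theta|du|^2-H^2,\qquad j=w'-ws'.$$
So the isometry class determines the initial data up to finitely many sign changes. ∎
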